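\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cone}{cone}

\title{Decomposition of Multiple Coverings\\ in Two, Three and Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the decomposability of multiple coverings by translates depends on
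the dimension. Our main result is that translates of an \emph{arbitrary} convex
body in $\R^d$, $d\ge 4$, reproduce every incidence structure of points and
axis-parallel rectangles. Hence, for all $r$ and $m$, some finite set has an
$m$-fold covering by translates of the body such that every $r$-coloring of the
translates leaves a point covered by one color only. The dimension four is best
possible. In $\R^3$ we construct, for every convex body and every $m$, a locally
finite $m$-fold covering of the space that does not split into two coverings, as
conjectured by P\'alv\"olgyi. In the plane we show that for every
totally-cover-decomposable open polygon, convex or not, thickness $O(k)$ is enough
for a decomposition into $k$ coverings.

\medskip
\noindent{\bf Keywords.} Multiple coverings, Decomposability, Convex bodies,
Hypergraph coloring, $\eps$-nets.
\end{abstract}

\section{Introduction and Organization}

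A family of sets is an \emph{$m$-fold covering} of $X$ if each point of $X$ lies
in $m$ or more of its members. For $P\subset\R^d$, write $m_k(P)$ for the least
$m$ such that all $m$-fold coverings of $\R^d$ by translates of $P$ split into $k$
coverings. If $m_2(P)$ is finite, $P$ is called \emph{cover-decomposable}. If a
single $m$ works for the coverings of all sets $X$, then $P$ is
\emph{totally-cover-decomposable}. A \emph{convex body} is a compact convex set
with nonempty interior. For a recent survey of the area, see \cite{survey}.

The angular domain at a vertex of a polygon, moved to the origin, is a
\emph{wedge} of the polygon. Two convex wedges form a \emph{Special pair} if
neither contains the other, and their closures, apart from the origin, lie in a
common open halfplane whose boundary passes through the origin. Our starting
point is the following pair of theorems from P\'alv\"olgyi's thesis \cite{thesis}.
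The first one extends results of Pach \cite{P86} and of Tardos and T\'oth
\cite{TT07}.

\medskip
\noindent{\bf Theorem A.} (i) \cite{PT10} \emph{If an open $n$-gon $P$ has no
Special pair of wedges, in particular if it is convex, then
$m_k(P)\le c_P(8k)^{2^{n-1}}$.}

(ii) \cite{P10} \emph{A polygon with a Special pair of wedges is not
totally-cover-decomposable.}

\medskip
\noindent{\bf Theorem B.} \cite{P10} \emph{No polytope of dimension $d\ge 3$ is
cover-decomposable.}

\medskip
For convex polygons, Gibson and Varadarajan found the right order of magnitude.
We state their result in the dual form in which we use it.

\medskip
\noindent{\bf Theorem C.} \cite{GV11} \emph{For every convex polygon there is an
$\alpha$ such that, for every $k$, every finite point set has a $k$-coloring in
which each translate of the polygon with at least $\alpha k$ points contains all
$k$ colors.}

\medskip
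Their argument does not handle two wedges one of which contains the other, and in
\cite{thesis} it is conjectured that a linear bound holds for cover-decomposable
concave polygons too. We prove it for all polygons of Theorem A (i).

\begin{thm}\label{thm:plane}
If a polygon $P$ has no Special pair of wedges, then there is a $c_P$ such that,
for every $k$, every locally finite $c_Pk$-fold covering of any planar set by
translates of $P$ splits into $k$ coverings. In particular, $m_k(P)=O(k)$ for
every totally-cover-decomposable open polygon.
\end{thm}

It is also conjectured in \cite{thesis} that Theorem B extends to all
three-dimensional convex bodies. Pach and P\'alv\"olgyi \cite{PP16} gave
indecomposable coverings by the disk and by other suitably curved planar bodies.
The next theorem needs neither flatness nor curvature.

\begin{thm}\label{thm:space}
For every convex body $K\subset\R^d$, $d\ge 3$, and every $m$, there is a locally
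finite $m$-fold covering of $\R^d$ by translates of $K$ that does not split into
two coverings. The same holds for the interior of $K$.
\end{thm}

When two colors fail, one can try more, and ask only that no point be covered by
a single color. In the plane this always succeeds: Dam\'asdi and P\'alv\"olgyi
\cite{DP22} showed that three colors suffice for sufficiently thick finite
coverings by translates of any convex body. For the cube in $\R^3$ a bounded
number of colors is still enough (see Section~\ref{sec:remarks}). On the other
hand, no number of colors suffices for certain particular shapes, such as a body
constructed by Nasz\'odi and Taschuk \cite{NT10} whose translates have infinite
VC-dimension. The same is true of orthants and halfspaces in $\R^4$, because they
can imitate axis-parallel rectangles; see \cite{KP12} and \cite{PT13}. Our main
result is that from dimension four on, \emph{every} convex body can do this.

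\begin{thm}\label{thm:four}
Let $K\subset\R^d$ be a convex body, $d\ge 4$. For every finite set $S\subset\R^2$
and every finite family $\mathcal R$ of axis-parallel rectangles, there are
translates $K_p$ $(p\in S)$ of $K$ and points $x_R$ $(R\in\mathcal R)$ such that
$x_R\in\inte K_p$ if $p\in R$, and $x_R\notin K_p$ if $p\notin R$.
\end{thm}

\begin{cor}\label{cor:four}
Let $K\subset\R^d$ be a convex body or the interior of one, $d\ge 4$.

{\rm (i)} For all $r$ and $m$, some finite set has an $m$-fold covering by finitely
many translates of $K$ such that in every $r$-coloring of the translates one of its
points is covered by one color only. If $d\ge5$, there is also a locally finite
$m$-fold covering of the whole of $\R^d$ with this property.

{\rm (ii)} For every small $\eps>0$ there is a finite point set all of whose
$\eps$-nets with respect to translates of $K$ have size
$\Omega(\frac1\eps\log\frac1\eps)$, with an absolute implied constant.
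\end{cor}

Here an \emph{$\eps$-net} is a subset that meets every translate containing at
least an $\eps$ fraction of the points.

The three theorems are proved in Sections~\ref{sec:plane}, \ref{sec:space} and
\ref{sec:four}, which can be read independently, except that the corollary uses
Lemma~\ref{lem:extend}. Section~\ref{sec:remarks} says what our methods leave open.

\section{Decomposition of Coverings by Polygons}\label{sec:plane}

We work in the dual setting of Pach \cite{P86}, where points are colored with
respect to translates of wedges. In this section a wedge is open and has angle at
most $\pi$. A small perturbation of a finite multiset of points keeps all the
subsets that can be cut off by translates of the given wedges. So we may assume
that our point sets are in general position.

\begin{defi}
Two wedges $V,W$ are \emph{$c$-separable} if for every $s\ge1$, every finite point
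set $S$ has a subset $R$ with the following property. Each translate of $V$ with at
least $cs$ points of $S$ has at least $s$ points of $R$, and each translate of $W$
with at least $cs$ points of $S$ has at least $s$ points of $S\setminus R$.
\end{defi}

\subsection{Nested wedges}

As in the level curve method of Aloupis et al.\ \cite{A10}, we turn points into
intervals. The new ingredient is to choose a multiple cover by intervals that has
minimum \emph{cardinality}.

\begin{lem}\label{lem:nested}
If $W\subset V$ are wedges of angle less than $\pi$, then they are $23$-separable.
\end{lem}

\begin{proof}
After a linear transformation,
\[
V=\{x<0,\ y<0\},\qquad W=\{x-ay<0,\ y-bx<0\},\qquad 0\le a,b<1 .
\]
We may assume that $|S|\ge 5s$. For $p=(x,y)$ and $t\in\R$, put $\mu(p)=x-y$ and
$\kappa_t(p)=\max(x-t,y)$. The values of $\mu$ on $S$ are distinct. Let $N_t$
consist of those $p\in S$ for which fewer than $5s$ points $q\in S$ satisfy
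$\kappa_t(q)<\kappa_t(p)$. Then $|N_t|\ge5s$. A translate of $V$ has the form
$\{\kappa_t<c\}$, and if it has at least $5s$ points, it contains $N_t$.

The number of points $q$ with $\kappa_t(q)<\kappa_t(p)$ is nonincreasing in $t$ for
$t\le\mu(p)$ and nondecreasing for $t\ge\mu(p)$. Hence $I(p)=\{t:p\in N_t\}$ is
either empty or an interval containing $\mu(p)$.

Let $R$ be a set of minimum cardinality with $|R\cap N_t|\ge s$ for all $t$. This
takes care of $V$. Also $|R\cap N_t|\le2s$ for all $t$: among the intervals through
$t$, any one other than the $s$ reaching farthest left and the $s$ reaching
farthest right would be superfluous.

Suppose that a translate $W'$ of $W$ has at least $23s$ points, fewer than $s$ of
them outside $R$. Set aside the $5s$ points of $W'$ with smallest $\mu$ and the
$5s$ with largest $\mu$. Let $t_1$ and $t_2$ be the extreme values of $\mu$ on the
rest.

We claim that every $p\in S$ with $I(p)\ne\emptyset$ and $\mu(p)\in[t_1,t_2]$ lies
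in $W'$. Fewer than $5s$ points are smaller than $p$ in both coordinates, so some
$q\in S\cap W'$ with $\mu(q)>\mu(p)$ is not among them. This forces
$x(q)\ge x(p)$. Since $x-ay=(1-a)x+a\mu$, the point $p$ satisfies the first
inequality defining $W'$. The second one follows by symmetry.

Choose $t_0$ so that each of $[t_1,t_0]$ and $[t_0,t_2]$ contains the $\mu$-values
of at least $6s$ points of $R$. The set $N_{t_0}\setminus R$ has at least $3s$
points, and fewer than $s$ of them are in $W'$. By the claim, $s$ of them have
their $\mu$-values on the same side of $[t_1,t_2]$, say on the left. The intervals
of these $s$ points contain $[t_1,t_0]$. Of the $6s$ points of $R$ with
$\mu$-values in $[t_1,t_0]$, at most $4s$ belong to $N_{t_1}\cup N_{t_0}$, so at
least $2s$ have their intervals inside $[t_1,t_0]$. Exchanging these $2s$ points
for the former $s$ points decreases $|R|$, a contradiction.
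\end{proof}

\subsection{Several wedges - Proof of Theorem \ref{thm:plane}}

A concave wedge is the union of two halfplanes. Replace each concave wedge of $P$
by these halfplanes, and call the resulting wedges $W_1,\ldots,W_n$.

Any two of them are $c$-separable for some integer $c\ge2$. If one is a halfplane,
we give it the $s$ points lying deepest in it. Nested pairs are covered by
Lemma~\ref{lem:nested}. In any other pair that is not Special, the two cones of
outer normals have disjoint interiors. Then the two wedges occur in one convex
polygon circumscribed about a circle. Apply Theorem C with $2s$ colors to a very
small copy of $S$, and let $R$ be the union of $s$ color classes.

Now we use the induction of \cite{PT10}. We claim that for every $s$, a finite set
$S$ can be partitioned into $S_1,\ldots,S_n$ so that each translate of $W_i$ with
at least $c^{n-1}s$ points of $S$ has at least $s$ points of $S_i$. For $n=1$
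there is nothing to prove. Otherwise take such a partition for
$W_1,\ldots,W_{n-1}$ with $cs$ in place of $s$. Split its $i$th part between $W_i$
and $W_n$ using separability, and let $S_n$ collect the shares of $W_n$. A
translate of $W_n$ with $c^{n-1}s\ge(n-1)cs$ points has $cs$ points in one of the
old parts, so the claim follows.

Take $s=k$. By the path decomposition of \cite{PT10}, $S_i$ has a $k$-coloring in
which every translate of $W_i$ with at least $k$ points of $S_i$ contains all
colors. (For a halfplane this is obvious.) Thus every translate of a wedge of $P$
with at least $2c^{n-1}k$ points of $S$ contains all colors. The same holds for
$-P$.

Finally, consider a locally finite family of translates $P+p$, $p\in S$. A point
$x$ lies in $P+p$ if and only if $p\in x-P$. Take a square grid so fine that in
each cell every translate of $-P$ agrees with a translate of one of its wedges. A
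translate meets at most $g=g(P)$ cells. Color the finitely many points of each cell
as above. Then every point covered $2gc^{n-1}k$ times is covered by all $k$ colors.

The last sentence of the theorem follows from Theorem A (ii), because by
compactness an $m$-fold covering of the plane by translates of an open polygon
contains a locally finite one. \hfill$\Box$

\section{Indecomposable Coverings in the Space}\label{sec:space}

We realize the hypergraph that P\'alv\"olgyi \cite{P10} used for Special pairs. The
two wedges are replaced by the neighborhoods of two suitable boundary points.

\subsection{Two boundary points}

For a direction $e$, a prime denotes projection along $e$. A boundary point of a
planar convex body is \emph{regular} if it has a unique supporting line, its
\emph{tangent}. All but countably many boundary points are regular.

\begin{lem}\label{lem:two}
For every convex body $K\subset\R^3$ there are a direction $e$ and points
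$a,b\in\partial K$ such that

{\rm (1)} $\partial K$ contains no segment parallel to $e$;

{\rm (2)} $a'$ and $b'$ are regular points of $\partial K'$ with non-parallel
tangents;

{\rm (3)} the segment $ab$ meets the interior of $K$.
\end{lem}

\begin{proof}
For a two-dimensional face $F$ of $K$, let $E_F$ be the closed set of directions
for which $F'=K'$. It contains no direction parallel to $F$. If $E_F\ne\emptyset$,
the area of $F$ is at least that of the smallest orthogonal projection of $K$, so
there are finitely many such faces. Two sets $E_F,E_G$ share at most one
direction, that of the line through the centroids of $F$ and $G$. The projective
plane stays connected after removing finitely many points, so the sets $E_F$ do
not cover it.

By the theorem of Ewald, Larman and Rogers \cite{ELR70}, almost every direction
satisfies (1). Pick such a direction $e$ outside all the sets $E_F$. If $K$ is a
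tetrahedron, make sure also that opposite edges have non-parallel projections.

By (1), every point of $\partial K'$ has a unique preimage in $K$, which depends
on it continuously. Call a segment between two such preimages a \emph{chord}, and
call it \emph{inner} if it meets $\inte K$. Being inner is an open condition.

There is an inner chord. Otherwise fix $z\in\inte K'$. Every chord whose projection
passes through $z$ contains one of the two points of $\partial K$ over $z$, and by
continuity it is always the same one. A supporting plane at this point contains
all these chords, so it cuts out a face $F$ with $F'=K'$, contrary to the choice
of $e$.

Take an inner chord $ab$ with $a',b'$ regular, and suppose that every such chord
violates (2). Then all regular points near $a'$ or $b'$ have parallel tangents. So
$a'$ and $b'$ lie inside two parallel sides of $K'$, whose preimages are segments
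$\sigma_a,\sigma_b$. Let $c$ be an endpoint of $\sigma_b$. Arbitrarily close to
$c'$ there are regular points with other tangent directions, so $ac$ is not inner.
Therefore the triangle spanned by $\sigma_a$ and $c$ lies in $\partial K$. The same
holds for all four triangles spanned by the endpoints of $\sigma_a$ and
$\sigma_b$. If these endpoints were coplanar, the triangles would cover $ab$. So
they are the faces of a tetrahedron, which must be $K$. But its opposite edges
$\sigma_a,\sigma_b$ have parallel projections, a contradiction.
\end{proof}

Put $A=K-a$, $B=K-b$ and $s=b-a$. Let $\Pi$ be the linear span of $e$ and $s$.

\begin{lem}\label{lem:gadget}
Arbitrarily close to the origin there are points $p\in(\inte A)\setminus B$ and
$q\in(\inte B)\setminus A$ such that $p-q\in\Pi$ and $\pm(p-q)\notin A\cup B$.
\end{lem}

\begin{proof}
By (1), the line $\R e$ meets $A\cup B$ only in the origin. By (3),
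$s/2\in\inte A$ and $-s/2\in\inte B$. By (2), there are points
$y_0\in\inte A'\cap\inte B'$ arbitrarily close to the origin. The line $y_0+\R s'$
meets $A'\cap B'$ in a segment that shrinks to the origin as $y_0\to0$. One of its
ends is in $\partial A'\cap\inte B'$, the other in $\partial B'\cap\inte A'$.

Compare the fibers of $A$ and $B$ over the points of this segment. Their lengths
vary continuously. At the first end only the fiber of $A$ has length zero, at the
other end only that of $B$. So over some intermediate point the two fibers have the
same positive length. They shrink to the origin as $y_0\to0$.

If the two fibers are different, choose $p$ inside the first but not in the second,
and $q$ inside the second but not in the first. Then $p-q$ is a nonzero multiple of
$e$, and we are done.

If they are the same segment $p_0q_0$, put $p=p_0+\delta s$ and $q=q_0-\delta s$
for a small $\delta>0$. Since $p_0+s/2\in\inte A$, we have $p\in\inte A$. Since
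$p_0-s/2\in\inte B$ and $p_0\in\partial B$, we have $p\notin B$. The argument for
$q$ is symmetric. Finally $p-q\in\Pi$, and as $\delta\to0$ it tends to a nonzero
multiple of $e$, so $\pm(p-q)$ is outside the closed set $A\cup B$.
\end{proof}

\subsection{The Construction - Proof of Theorem \ref{thm:space}}

\begin{lem}\label{lem:rec}
For all $k,l\ge0$ with $k+l\ge1$ and all $\eps>0$, there are finite sets
$S\subset\R^3$ and $U,U'\subset\Pi$, within distance $\eps$ of the origin, with the
following properties. Each $A+u$, $u\in U$, contains exactly $k$ points of $S$, and
each $B+u$, $u\in U'$, exactly $l$, none of them on the boundary. In every
red-blue coloring of $S$, one of the former sets has only red points, or one of the
latter has only blue points.
\end{lem}

\begin{proof}
For $k=0$ take $S=U'=\emptyset$ and $U=\{0\}$; the case $l=0$ is symmetric.
Otherwise take $p,q$ from Lemma~\ref{lem:gadget} with $|p|,|q|<\eps/4$. Form the
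union of a very small configuration for $(k-1,l)$, a very small configuration for
$(k,l-1)$ translated by $p-q$, and the new point $p$.

As $\pm(p-q)\notin A\cup B$, the sets of one configuration avoid the points of the
other. The point $p$ is interior to the translates of $A$ in the first
configuration and to the translates of $B$ in the second, and it is outside all the
other sets. If $p$ is red, the first configuration supplies the required set. If
$p$ is blue, the second one does.
\end{proof}

To pass to the whole space we use an idea from the proof of Theorem B.

\begin{lem}\label{lem:extend}
Suppose that finitely many translates of a convex body $K\subset\R^d$ form an
$m$-fold covering of a finite set $X$, that their boundaries avoid $X$, and that
$X$ lies in a hyperplane. Then, after a small rotation of $X$ that changes no
incidence, we can add translates disjoint from $X$ so that the interiors of all the
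translates form a locally finite $m$-fold covering of $\R^d$.
\end{lem}

\begin{proof}
Almost every linear function has a unique maximum and a unique minimum on $K$.
Rotate $X$ slightly so that such a function $f$ is constant on it. Let $z\notin X$,
and assume by symmetry that $f(z)\le f(X)$. The translate of $K$ on which $f$ is
maximal at $z$ avoids $X$. Moving it a little, we find $m$ translates that avoid
$X$ and contain $z$ in their interiors. So every point of $\R^d$, in $X$ or not,
has a neighborhood that can be covered $m$ times. Finitely many such neighborhoods
cover each closed cube of the unit grid, and we take the corresponding translates.
\end{proof}

Now let $K\subset\R^d$ have the origin in its interior. Apply Lemma~\ref{lem:rec}
with $k=l=m$ to a three-dimensional linear section of $-K$, and put
$X=(U-a)\cup(U'-b)$. This set lies in the plane $\Pi-a$. Since $x\in K+p$ if and
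only if $p\in x-K$, the translates $K+p$, $p\in S$, form an $m$-fold covering of
$X$ that does not split into two, and their boundaries avoid $X$.
Lemma~\ref{lem:extend} completes the proof of Theorem~\ref{thm:space}.
\hfill$\Box$

\section{Rectangles from Four-Dimensional Bodies}\label{sec:four}

The proof of Theorem~\ref{thm:four} uses only the tangent cones of $K$. A rectangle
imposes four inequalities. At a vertex of a cube they come from four facets, and on
a ball from the variation of the normal vector. For a general body we find a place
where the normal cones vary continuously, and rescale until a mixture of these two
mechanisms appears. Rescaling convex sets in this way goes back to Benz\'ecri
\cite{B60}. Encoding an inequality by exponentially growing coordinates is the
device used for halfspaces in \cite{PT13}.

\subsection{Preparation}

Write $[N]=\{1,\ldots,N\}$. An interval of $[N]$ is a nonempty set of consecutive
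elements.

\begin{defi}
A family $\A$ of closed convex sets is \emph{rich} if for every $N$ there are
translates $A_{ij}$ $(i,j\in[N])$ of members of $\A$, and points $\tau_{IJ}$ indexed
by pairs of intervals of $[N]$, such that
\[
\tau_{IJ}\in\inte A_{ij}\ \text{ if }(i,j)\in I\times J,\qquad
\tau_{IJ}\notin A_{ij}\ \text{ otherwise.}
\]
It is \emph{half-rich} if this can be done for the pairs $(I,J)$ with $N\in J$. A set
$A$ is (half-)rich if $\{A\}$ is.
\end{defi}

Only the order of the coordinates matters for axis-parallel rectangles, and for
$d>4$ we may use a four-dimensional section through the interior of $K$. So we have
to prove that \emph{every convex body in $\R^4$ is rich}.

Convergence of closed sets is understood in the sense of Kuratowski; every sequence
has a convergent subsequence. If convex sets $A_n$ tend to $A$, then each interior
point of $A$ is eventually interior to $A_n$, and each point outside $A$ is
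eventually outside $A_n$. Call a family $\B$ a \emph{limit} of $\A$ if there are
invertible linear maps $L_n$ such that every member of $\B$ is the limit of
translates of sets $L_nA_n$ with $A_n\in\A$. Since each $N$ involves finitely many
conditions, we get the following.

\begin{obs}\label{obs:limit}
If a limit of $\A$ is (half-)rich, then so is $\A$.
\end{obs}

For a set $F$ of vectors, let $F^*=\{x:\nu\cdot x\le0\text{ for all }\nu\in F\}$.
This operation is continuous on closed convex cones, and an invertible linear map
of $F$ induces one of $F^*$. So we may take limits on the side of the normal
vectors. A cone is \emph{proper} if it is closed, convex, has nonempty interior and
contains no line.

To each convex body or proper cone $K$ we assign a compact convex set $Q$. For a
body we put the origin in its interior and let $Q$ be the polar body. For a cone we
let $Q$ be a compact hyperplane section of $K^*$ with $\cone Q=K^*$. By $\partial Q$
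we mean the relative boundary, and faces need not be exposed. Let $\T(Q)$ be the
family of cones $F^*$, where $F\subset\partial Q$ is a limit of nonempty proper
faces of $Q$.

\begin{obs}\label{obs:tangent}
If $\T(Q)$ is (half-)rich, then so is $K$.
\end{obs}

\begin{proof}
If $F$ is an exposed face of $Q$, then $F^*$ is the tangent cone of $K$ at some
point $x$, that is, the limit of $n(K-x)$. If $G$ is an exposed face of $F$, then
in the same way $G^*$ is the limit of the translates $F^*-nx$ for some $x\in F^*$.
Every face is reached in at most $\dim Q$ such steps, and one more step gives the
limits of faces. Apply Observation~\ref{obs:limit} at each step.
\end{proof}

The next lemma finds the place where we rescale.

\begin{lem}\label{lem:generic}
There are a proper face $F_0$ of $Q$ and a point $\nu_0$ in its relative interior
with the following property. Every $\nu\in\partial Q$ near $\nu_0$ lies in a limit
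of faces $F_\nu\subset\partial Q$ with $\dim F_\nu=\dim F_0$, and $F_\nu\to F_0$ as
$\nu\to\nu_0$.
\end{lem}

\begin{proof}
Let $Z_{j,n}$ be the closed set of those points of $\partial Q$ that are centers of
a $j$-dimensional ball of radius $1/n$ contained in $Q$. Take the largest $j$ for
which some $Z_{j,n}$ contains a nonempty open subset $\Omega$ of $\partial Q$. By
Baire's theorem, $G=\Omega\setminus\bigcup_{n'}Z_{j+1,n'}$ is a dense $G_\delta$ in
$\Omega$. For $\nu\in G$, the face $F(\nu)$ that has $\nu$ in its relative interior
is $j$-dimensional.

Suppose that $\nu_r\to\nu$ in $G$ and $F(\nu_r)\to F$. Every segment from a point of
$F(\nu_r)$ to $\nu_r$ can be prolonged by $1/n$ beyond $\nu_r$ within $Q$. This
persists in the limit, so $F\subset F(\nu)$. Hence the $j$-dimensional volume of
$F(\nu)$ is upper semicontinuous on the Baire space $G$, and it has a point of
continuity $\nu_0$. At $\nu_0$ every such limit $F$ has the same volume as
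$F_0=F(\nu_0)$, so it equals $F_0$. For $\nu\in\Omega$ let $F_\nu$ be any limit of
faces $F(\nu_r)$ with $\nu_r\in G$, $\nu_r\to\nu$.
\end{proof}

\subsection{Three sides of a rectangle, and the fourth}

\begin{lem}\label{lem:half}
{\rm (a)} If a bounded set $E\subset\R^2$ is not covered by finitely many lines, then
the halfspaces $\{(u,x)\in\R\times\R^2:u+\alpha\cdot x\le0\}$, $\alpha\in E$, form a
half-rich family.

{\rm (b)} Every proper cone in $\R^3$ is half-rich.
\end{lem}

\begin{proof}
(a) Choose an infinite sequence in $E$ with no three points on a line. We may assume
that it converges, and that the directions in which its points are seen from the
limit also converge. An affine change of $\alpha$ amounts to a linear change of
$(u,x)$. So, passing to a subsequence, we may write its points as $(s_i,s_ig_i)$,
where $s_i$ and $g_i$ are positive and tend to $0$. Thinning it further, we get
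$s_{i+1}<s_i/(3N)$ and $g_{i+1}<g_i/(3N)$. Put
\[
\ell_i=u/s_i+x_1+g_ix_2,\qquad A_{ij}=\{\ell_i\le3j\}.
\]
For $I=[p,q]$ and $J=[k,N]$ take $\tau_{IJ}=(s_q,\,3k-3,\,1/g_p)$. Then
\[
\ell_i(\tau_{IJ})=3k-3+s_q/s_i+g_i/g_p .
\]
This lies in $(3k-3,3k-1]$ if $i\in I$, and exceeds $3N$ otherwise.

(b) Here $Q$ is a planar convex body, and we may assume that it lies in the plane
$\{1\}\times\R^2$. If it has infinitely many extreme points, apply (a) and
Observation~\ref{obs:tangent}. Otherwise it is a polygon. Put a vertex at $(1,0,0)$,
with its two sides along the last two coordinate directions. Stretching these two
coordinates makes $\cone Q$ tend to an octant. An octant is half-rich: take
$A_{ij}=\{y:y\le(i,-i,j)\}$ and $\tau_{IJ}=(p-\frac12,-q-\frac12,k-\frac12)$.
\end{proof}

The fourth side comes either from one more facet or from a slight tilt.

\begin{lem}\label{lem:fourth}
Let $\C$ be a half-rich family of convex cones in $\R^3$. A family $\A$ in
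$\R^3\times\R$ is rich if one of the following holds.

{\rm (a)} For each $C\in\C$ there is a linear function $\varphi$ with
$\{(y,v):y\in C,\ v+\varphi(y)\le0\}\in\A$.

{\rm (b)} For each $C\in\C$ there are $\nu\in C^*$ and $\kappa>0$ such that for every
$t\in(0,1]$ some vector $b$ satisfies $\nu\cdot b=t$, $|b|\le\kappa t$ and
$\{(y,v):y+vb\in C\}\in\A$.
\end{lem}

\begin{proof}
Let $C_{ij}$ and $y_{I,k}$ be the sets and the points that half-richness provides for
the pairs $(I,[k,N])$. Let $J=[k,l]$, and let $M$ be large.

(a) With the appropriate functions $\varphi_{ij}$, take
\[
A_{ij}=\{y\in C_{ij},\ v+\varphi_{ij}(y)\le-Mj\},\qquad
\tau_{IJ}=\bigl(y_{I,k},-M(l+\tfrac12)\bigr).
\]
The last inequality holds strictly if $j\le l$, and fails if $j>l$.

(b) Let $b_{ij}$ be the vector given for the cone of $C_{ij}$ and $t=M^{2(j-N)}$. Take
\[
A_{ij}=\{y+vb_{ij}\in C_{ij}\},\qquad \tau_{IJ}=\bigl(y_{I,k},M^{2(N-l)-1}\bigr).
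\]
If $j\le l$, then $|vb_{ij}|\le\kappa/M$, so $\tau_{IJ}$ is related to $A_{ij}$ as
$y_{I,k}$ is to $C_{ij}$. If $j>l$, then $\nu\cdot vb_{ij}\ge M$, so
$\tau_{IJ}\notin A_{ij}$.
\end{proof}

Combining Lemma~\ref{lem:half}~(a) with Lemma~\ref{lem:fourth}~(b), we obtain

\begin{cor}\label{cor:halfspaces}
If $E$ is a bounded strictly convex arc, then the halfspaces of $\R^4$ with outer
normals $(1,\alpha,t)$, $\alpha\in E$, $0<t\le1$, form a rich family.
\end{cor}

\subsection{Cones}

\begin{prop}\label{prop:cone}
Every proper cone in $\R^4$ is rich.
\end{prop}

\begin{proof}
Write the cone as $\Lambda^*$, where $\Lambda=\cone Q$ and $Q$ is three-dimensional.

\smallskip
\noindent{\bf Case 1:} \emph{$Q$ has a two-dimensional face.}

Choose coordinates so that $\Lambda\subset\R^3\times[0,\infty)$ and
$\Lambda\cap(\R^3\times\{0\})$ is a proper cone $\Lambda_0$ of $\R^3$. Stretching the
last coordinate makes $\Lambda$ tend to $\Lambda_0\times[0,\infty)$. So
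$\Lambda_0^*\times(-\infty,0]$ is a limit of our cone. It is rich by
Lemma~\ref{lem:half}~(b) and Lemma~\ref{lem:fourth}~(a).

\smallskip
From now on $Q$ has no two-dimensional face. Apply Lemma~\ref{lem:generic}.

\smallskip
\noindent{\bf Case 2:} \emph{$F_0$ is a point.}

Then $\T(Q)$ contains every halfspace whose normal lies in a certain open piece of
$\partial Q$. In suitable coordinates these normals are $(1,s,f(s,t),t)$, where $f$ is
a convex function on an open rectangle.

There is an axis-parallel segment on which $f$ is strictly convex. Otherwise every
such segment has a subsegment on which $f$ is affine. By Baire's theorem, $f$ is then
affine in $s$ on a smaller rectangle, and also affine in $t$ on a still smaller one. A
convex function that is affine in each variable is affine, and this gives a
two-dimensional face.

So we may assume that $f(s,0)$ is strictly convex on an interval. Stretching the last
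coordinate, we get as a limit all halfspaces with normals $(1,s,f(s,0),t)$, and
Corollary~\ref{cor:halfspaces} applies.

\smallskip
\noindent{\bf Case 3:} \emph{$F_0$ is a segment.}

We find a limit that falls under Case 1. Use coordinates
$(a,b,t)\in\R\times\R\times\R^2$ in which $\cone F_0$ is spanned by $e_1=(1,0,0)$ and
$e_2=(0,1,0)$, $\nu_0=(1,1,0)$, and all points $(1,1,t)$ lie in the hyperplane of $Q$.
Then $\Gamma=\{t:(1,1,t)\in\Lambda\}$ is a planar convex body with
$0\in\partial\Gamma$.

Let $\ell$ be a nonzero linear function with $\ell\ge0$ on $\Gamma$. It vanishes on
$\Gamma$ only at $0$. Indeed, otherwise some $\nu=(1,1,t)$ close to $\nu_0$ would be
inside two non-parallel segments of $\partial Q$, one of them $F_\nu$, and so in a
two-dimensional face. Hence the caps $\Gamma\cap\{\ell\le1/n\}$ shrink to $0$. By John's
theorem there are linear maps $B_n$ that take them to sets of diameter at most $4$
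containing a unit disk. Note that $B_n^{-1}\to0$.

Let $\Lambda_n$ be the image of $\Lambda$ under $(a,b,t)\mapsto(a,b,B_nt)$. Along a
subsequence, $\Lambda_n\to\Lambda_\infty$, $B_n\Gamma\to\Gamma_\infty$ and
$n\,\ell\circ B_n^{-1}\to\ell_\infty$. The set $\Gamma_\infty$ has interior points and
lies in $\{\ell_\infty\ge0\}$, and its part in $\{\ell_\infty<1\}$ is bounded. So it
contains no line.

We check that $\Lambda_\infty$ is proper. As $B_n^{-1}\to0$, the first two coordinates
of any of its points satisfy $(a,b,0)\in\Lambda$, so $a,b\ge0$. Moreover,
$\{t:(1,1,t)\in\Lambda_\infty\}=\Gamma_\infty$: a point of $\Lambda_n$ close to $(1,1,t)$
can be moved to the plane $a=b=1$ by adding a small positive multiple of $e_1$ or $e_2$
and rescaling. Therefore a line through the origin in $\Lambda_\infty$ would have
$a=b=0$ and would give a line in $\Gamma_\infty$. Since $e_1,e_2\in\Lambda_\infty$, its
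interior is nonempty.

Put $P_1=\{t:(1,0,t)\in\Lambda_\infty\}$ and $P_2=\{t:(0,1,t)\in\Lambda_\infty\}$. We claim
that
\begin{equation}\label{eq:sum}
\partial\Gamma_\infty\subset P_1+P_2\subset\Gamma_\infty .
\end{equation}
The second inclusion is clear. A point $t\in\partial\Gamma_\infty$ is a limit of points
$B_nt_n$ with $t_n\in\partial\Gamma$, and $t_n\to0$. Write $\nu_n=(1,1,t_n)$ as the sum of
positive multiples of the two endpoints of $F_{\nu_n}$. The summands tend to $e_1$ and
$e_2$. Their images in $\Lambda_n$ have a bounded sum, so they are bounded, as otherwise
$\Lambda_\infty$ would contain a line. Passing to the limit gives $t\in P_1+P_2$.

If $P_1$ or $P_2$ is two-dimensional, then $\Lambda_\infty$ has a three-dimensional face
in $\{b=0\}$ or in $\{a=0\}$. Otherwise $P_1+P_2$ is polyhedral, and by \eqref{eq:sum}
$\partial\Gamma_\infty$ contains a segment. Take a point $t=\alpha+\beta$ inside it, with
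$\alpha\in P_1$, $\beta\in P_2$. The smallest face of $\Lambda_\infty$ containing the
boundary point $(1,1,t)$ contains this segment and $(1,0,\alpha)$, so it is
three-dimensional. In both cases Case 1 applies to $\Lambda_\infty$.
\end{proof}

\subsection{Convex Bodies - Proof of Theorem \ref{thm:four}}

Let $K\subset\R^4$ be a convex body and let $Q$ be its polar. Apply
Lemma~\ref{lem:generic}, and put $j=\dim F_0$. We show that $\T(Q)$ is rich.

If $j=3$, then $F_0^*$ is a proper cone, and Proposition~\ref{prop:cone} applies. If
$j=0$, then $\T(Q)$ contains all halfspaces with normals in some open set, and
Corollary~\ref{cor:halfspaces} applies after a linear transformation.

Suppose that $j$ is $1$ or $2$. Write $\R^4=\R^{j+1}\times\R^{3-j}$, where the first
factor is the span of $F_0$. We regard $\nu_0$ and $\Lambda_0=\cone F_0$ as lying in
$\R^{j+1}$. For small $t\in\R^{3-j}$, let $\nu$ be the point of $\partial Q$ on the ray
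through $(\nu_0,t)$. By Lemma~\ref{lem:generic}, $\cone F_\nu$ is the graph of a linear
map $b_t\colon\R^{j+1}\to\R^{3-j}$ over a cone $\Lambda_t$, where
\[
b_t(\nu_0)=t\qquad\text{and}\qquad\Lambda_t\to\Lambda_0\ \text{ as }t\to0 .
\]
Fix $\delta>0$ such that the ball of radius $\delta$ about $\nu_0$ lies in $\Lambda_t$
for all small $t$. In order to rescale the second factor, we have to bound the whole map
$b_t$ in terms of $t$.

Let $x_0\in K$ satisfy $\nu_0\cdot x_0=1$, and let $h$ be the support function of
$K-x_0$. It is nonnegative, subadditive, linear on each $\cone F_\nu$, and zero on
$\Lambda_0$. Put
\[
\rho(t)=\max\{h(\nu_0,t),\,h(\nu_0,-t)\},\qquad D_\lambda=\{t:\rho(t)\le\lambda\}.
\]
The cone $\Lambda_0$ is a face of the cone $\{h=0\}$, so $\rho(t)=0$ only for $t=0$. As
$\rho$ is convex and even, the sets $D_\lambda$ are symmetric convex bodies that shrink
to the origin as $\lambda\to0$.

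\begin{claim}\label{claim:bound}
If $\lambda$ is small, $t\in D_\lambda$ and $|y|\le\delta$, then $b_t(y)\in3D_\lambda$.
\end{claim}

\begin{proof}
The two points $(\nu_0\pm y,\,t\pm b_t(y))$ lie in $\cone F_\nu$, so the values of $h$ at
them add up to $2h(\nu_0,t)\le2\lambda$. Hence
\[
h(3\nu_0,b_t(y))\le h(\nu_0+y,\,t+b_t(y))+h(\nu_0-y,0)+h(\nu_0,-t)\le3\lambda .
\]
The same holds for $-y$, so $\rho(b_t(y)/3)\le\lambda$.
\end{proof}

\noindent{\bf Case 1:} $j=2$.

Now $t$ is a number and $b_t$ is a vector. Claim~\ref{claim:bound} with
$\lambda=\rho(t)$ gives $|b_t|\le3|t|/\delta$. Stretch the last coordinate of the normals
by $n$, and pass to a subsequence along which the bounded sets
$\{nb_{t/n}:0<t\le1\}$ converge. For every $t\in(0,1]$, their limit contains a vector $b$
with $\nu_0\cdot b=t$ and $|b|\le3t/\delta$. The corresponding limit of $\T(Q)$ contains
\[
\{(\nu,b\cdot\nu):\nu\in\Lambda_0\}^*=\{(y,v):y+vb\in\Lambda_0^*\}.
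\]
It is rich by Lemma~\ref{lem:half}~(b) and Lemma~\ref{lem:fourth}~(b).

\medskip
\noindent{\bf Case 2:} $j=1$.

We may assume that $\Lambda_0$ is the positive quadrant and $\nu_0=(1,1)$. Choose linear
maps $B_n$ such that $B_nD_{1/n}$ lies between the disks of radius $1$ and $2$ about the
origin. By Claim~\ref{claim:bound}, the sets
\[
\bigl\{\bigl(B_nb_t(1,0),\,B_nb_t(0,1)\bigr):t\in D_{1/n}\bigr\}\subset\R^2\times\R^2
\]
are uniformly bounded. Along a subsequence they tend to a compact set $Z$. The sums
$\alpha+\beta$, $(\alpha,\beta)\in Z$, cover the unit disk, and the sets
\[
\{(u,v,x)\in\R\times\R\times\R^2:\ u+\alpha\cdot x\le0,\ v+\beta\cdot x\le0\},
\qquad(\alpha,\beta)\in Z,
\]
form a limit of $\T(Q)$. If the vectors $\alpha$, or the vectors $\beta$, are not covered
by finitely many lines, this family is rich by Lemma~\ref{lem:half}~(a) and
Lemma~\ref{lem:fourth}~(a).

Otherwise there are lines $L,L'$ such that the sums $\alpha+\beta$ over
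$Z\cap(L\times L')$ cover an open set. These lines are not parallel, so addition is an
affine bijection from $L\times L'$ to the plane. Hence $Z$ contains the product of two
non-parallel segments. After a linear change of coordinates, for any given $N$, our
family contains translates of all the sets
\[
A_{ij}=\{i^2+ix_1+u\le0,\ \ j^2+jx_2+v\le0\},\qquad i,j\in[N].
\]
For $I=[p,q]$ and $J=[k,l]$, choose $\tau_{IJ}=(u,v,x_1,x_2)$ so that the first quadratic
polynomial has the roots $p-\frac12$, $q+\frac12$, and the second has the roots
$k-\frac12$, $l+\frac12$. This completes the proof of Theorem~\ref{thm:four}.
\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor:four}]
(i) Chen, Pach, Szegedy and Tardos \cite{CPST09} proved that for all $r$ and $m$ there is
a finite planar set $S$ such that, in every $r$-coloring of $S$, some axis-parallel
rectangle contains at least $m$ points, all of the same color. Apply
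Theorem~\ref{thm:four} to $S$ and to rectangles that cut off all possible subsets of size
at least $m$. The points $x_R$ were chosen in a four-dimensional flat, so for $d\ge5$
Lemma~\ref{lem:extend} applies.

(ii) Pach and Tardos \cite{PT13} constructed finite families $\mathcal R$ of axis-parallel
rectangles such that $\Omega(\frac1\eps\log\frac1\eps)$ members are needed to cover all
points lying in at least $\eps|\mathcal R|$ rectangles. Apply Theorem~\ref{thm:four} with a
point from each cell of the arrangement. The points $x_R$, made distinct by a small
perturbation, form the required set.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:four} and Corollary~\ref{cor:four}~(i) are false for $d=3$. In a cell of
a fine grid, a translate of the cube agrees with a translate of one of eight octants.
Keszegh and P\'alv\"olgyi \cite{KP12} showed that every finite set has a $2$-coloring in
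which no translate of a given octant with at least $12$ points is monochromatic. The
product of eight such colorings, taken in each cell, shows that $2^8$ colors suffice for
sufficiently thick finite coverings by translates of a cube.

Theorem~\ref{thm:plane} settles the conjecture on linear growth from \cite{thesis} for
totally-cover-decomposable open polygons. It says nothing about polygons with a Special
pair when only coverings of the whole plane are considered.

In Corollary~\ref{cor:four}~(i) we could cover the whole space only for $d\ge5$. For $d=4$
we have this only with two colors, from Theorem~\ref{thm:space}.

\begin{quest}
Does the second statement of Corollary~\ref{cor:four}~{\rm(i)} hold for $d=4$?
\end{quest}

Both of our constructions rely on convexity, and we were not able to answer the following
question of \cite{thesis}.

\begin{quest}
Is some bounded open subset of $\R^3$ cover-decomposable?
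\end{quest}

\end{document}
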